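\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newcommand\oo{\mathfrak{o}}
\newcommand\p{\mathfrak{p}}
\newcommand\Zf{\mathfrak{Z}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Wc{\mathcal{W}}
\newcommand\Kc{\mathcal{K}}
\newcommand\Gc{\mathcal{G}}
\newcommand\Mc{\mathcal{M}}
\newcommand\Rc{\mathcal{R}}
\newcommand\Vp{\varpi}
\newcommand\s{\sigma}
\newcommand\ep{\varepsilon}
\newcommand\bs{\backslash}
\newcommand\GL{\mathrm{GL}}
\newcommand\In{\mathrm{Ind}}
\newcommand\cI{\text{\rm c-Ind}}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\diag{\mathrm{diag}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\supp}{supp}
\newcommand\blk[3]{\left[\begin{smallmatrix}#1&#2\\&#3\end{smallmatrix}\right]}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
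\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Shalika newforms]{Shalika newforms for all irreducible representations of GL($n$)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ be an irreducible representation of $\GL_{2m}$ over a $p$-adic field which has a Shalika model relevant to a character $\chi$. For supercuspidal $\pi$, Okazaki found a point where the newform in this model is nonzero. We do the same for every $\pi$, generic or not and unitary or not, and for every $\chi$, using the newforms of Atobe, Kondo and Yasuda. If $\chi$ is unramified, the point is the identity, and the Friedberg--Jacquet integral of the normalized newform is $L(s,\pi)$. If $\chi$ is ramified, the point is a block sum of Okazaki's matrices, and it is minimal. In this case we also give all values on the mirabolic subgroup for every generic $\pi$.
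\end{abstract}

\maketitle
\tableofcontents

\section{Main results}\label{sec:main}
Fix a $p$-adic field $F$, with integers $\oo$, maximal ideal $\p=\Vp\oo$ and residue field of order $q$, and an additive character $\psi$ trivial on $\oo$ but not on $\p^{-1}$. Put $G_r=\GL_r(F)$, $K_r=\GL_r(\oo)$ and $n=2m$. For $m\times m$ matrices we write
\[
[a,x,h]=\begin{bmatrix}a&x\\&h\end{bmatrix},\qquad [a,h]=[a,0,h].
\]
A character $\chi$ of $F^\times$, of conductor $e\ge0$, defines the character $\chi_\psi([a,x,a])=\chi(\det a)\psi(\tr a^{-1}x)$ of the Shalika subgroup $S=S_n=\{[a,x,a]\}$ of $G_n$. An $(S,\chi_\psi)$-equivariant linear form on a smooth representation is called a \emph{Shalika functional} (relevant to $\chi$). An irreducible $\pi$ has at most one up to scalars \cite{CS}. If it has a nonzero one, $\lambda$, we say that $\pi$ has a Shalika model, and the functions $J(g)=\lambda(\pi(g)v)$ are its \emph{Shalika forms}.

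For supercuspidal $\pi$, Okazaki \cite{O} studied the Shalika form attached to the newform of \cite{JPSS}. He showed that it is nonzero at $1_n$ if $e=0$. For $e>0$ he showed that its support in the mirabolic subgroup $P_n$ is the $(S\cap P_n,P_n\cap K_n)$-double coset of $[a_m,1_m]$, where
\[
a_r=\begin{bmatrix}
1&&&\\ &\Vp^{2e}&&\\ &&\ddots&\\
\Vp^{(r-1)e}&\Vp^{re}&\cdots&\Vp^{2(r-1)e}
\end{bmatrix}\in G_r .
\]
For unramified $\chi$, the nonvanishing at $1_n$ is also known for unramified principal series (Sakellaridis \cite{Sa}) and for unitary generic representations (Grobner and Matringe \cite{GM}). Related computations with Whittaker newforms are in \cite{MY,AM}.

We treat an arbitrary irreducible $\pi$ with a Shalika model. Let $\pi^{(d)}$ be its highest derivative, and put $\pi^-=|\det|^{1/2}\pi^{(d)}$. Repeating this operation gives irreducible representations $\pi_0=\pi$, $\pi_1=\pi^-$, \dots, $\pi_k$, the last one being a representation of $G_0$. By Theorem \ref{thm:kir} below, the orders of these derivatives are even, say $2m_1,\dots,2m_k$. Writing $c(\cdot)$ for the conductor, put
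\[
c_i=c(\pi_{i-1})-c(\pi_i),\qquad r_i=m_i+\dots+m_k .
\]
Let $\Gamma(\pi)$ be the group of matrices in $K_n$ whose $(m+r_i)$-th row is congruent to that of $1_n$ modulo $\p^{c_i}$ for each $i$. Up to conjugation by a permutation matrix in $S$, this is the group of Atobe, Kondo and Yasuda \cite{AKY}, who proved that $\dim\pi^{\Gamma(\pi)}=1$. Let $J^{new}$ be the Shalika form of a nonzero vector on this line. For generic $\pi$ we have $k=1$, and $J^{new}$ is the newform of \cite{O}. Put
\[
g_\pi=[\diag(a_{m_k},\dots,a_{m_1}),1_m].
\]

\begin{thm}\label{thm:main}
Let $\pi$ be any irreducible smooth representation of $G_n$ with a Shalika model relevant to $\chi$.
\begin{enumerate}[i)]
\item If $e=0$, then $J^{new}(1_n)\ne0$. Moreover, with $\mathrm{vol}(K_m)=1$, we have the identity of power series in $q^{-s}$
\[
\int_{G_m}J^{new}([a,1_m])\,|\det a|^{s-1/2}\,da=J^{new}(1_n)\,L(s,\pi).
\]
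\item If $e>0$, then $J^{new}(g_\pi)\neq0$. Moreover, $J^{new}([a,1_m])=0$ whenever
\[
\val\det a<\val\det g_\pi=e\sum_{i=1}^k m_i(m_i-1).
\]
\end{enumerate}
\end{thm}
\noindent
Thus $J^{new}(1_n)\ne0$ exactly when $e=0$ or all $m_i$ are $1$. For generic $\pi$, the proof of ii) gives more. Let $\gamma\in K_m$ be $1_m$ with its last row replaced by $(1,\dots,1)$. For $\mu\in\Z^{n}$ with $\mu_n=0$, put $t_\mu=[\gamma\Vp^\beta,\Vp^\alpha]$, where $\Vp^\alpha=\diag(\Vp^{\alpha_1},\dots,\Vp^{\alpha_m})$ and
\begin{equation}\label{eq:ab}
\alpha_i=(m-i)e+\mu_{m+i},\qquad \beta_i=(m+i-2)e+\mu_{m+1-i}.
\end{equation}
Note that $t_0\in(S\cap P_n)[a_m,1_m]$.

\begin{thm}\label{thm:gen}
Suppose in addition that $\pi$ is generic and $e>0$, and write $L(s,\pi)=\prod_{i=1}^{n-1}(1-\theta_iq^{-s})^{-1}$ with $\theta_i\in\C$. Then $J^{new}|_{P_n}$ vanishes outside the $(S\cap P_n,P_n\cap K_n)$-double cosets of the $t_\mu$ with $\mu_1\ge\dots\ge\mu_n=0$. For these $\mu$,
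\[
J^{new}(t_\mu)=J^{new}(t_0)\,q^{-\sum_i\mu_i(n+1-2i)/2}\,s_\mu(\theta),\qquad J^{new}(t_0)\neq0,
\]
where $s_\mu$ is the Schur polynomial.
\end{thm}
\noindent
For $L(s,\pi)=1$ only $t_0$ survives, which is Okazaki's double coset. We do not determine the exact support of $J^{new}|_{P_n}$ when $\pi$ is not generic or $e=0$.

To go beyond supercuspidal representations, \cite{O} assumes that $\lambda$ is nonzero on the irreducible $P_n$-submodule of $\pi$. Our first step is to prove that this always holds.

\begin{thm}\label{thm:kir}
Let $\pi$ be as in Theorem \ref{thm:main}. Then a Shalika form of $\pi$ is determined by its restriction to $P_n$, the order of the highest derivative is even, and $\pi^-$ has a Shalika model relevant to $\chi$.
\end{thm}

Section \ref{sec:pre} collects the results we quote. Theorem \ref{thm:kir} is proved in sec.~\ref{sec:PS}. In sec.~\ref{sec:W} we realize $\pi$ by $\pi^-$-valued Whittaker functions and compute the newform there. The nonvanishing is then proved by induction from $\pi^-$ to $\pi$, in sec.~\ref{sec:unr} for $e=0$ and in sec.~\ref{sec:ram} for $e>0$. The zeta integral is evaluated in sec.~\ref{sec:Z}.

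{\bf Notation:} All representations are smooth, and parabolic induction $\times$ and Jacquet functors $r_{a,b}$ are normalized. We write $\nu=|\det|$. We denote by $N_r$ the upper unipotent group, by $U_r$ the unipotent radical of $P_r$, and by $\delta_r$ the modulus of the Borel subgroup of $G_r$. For $u\in N_r$, $\psi(u)=\psi(\sum u_{i,i+1})$. We embed $G_r$ in $G_{r+1}$ in the upper left corner, and put $H(\oo)=H\cap K_r$ for $H\subset G_r$.

Let $e_1,\dots,e_m,f_1,\dots,f_m$ be the standard basis of $F^n$. \emph{From now on we order it as $e_1,f_1,\dots,e_m,f_m$.} This does not change $P_n$, and it gives $S_n\cap G_{n-2}=S_{n-2}$. The symbol $[a,x,h]$ denotes the same linear map as before, while displayed block matrices refer to the new order.

\section{Preparation}\label{sec:pre}
\subsection{Derivatives}
We use the normalized functors $\Phi^\pm,\hat\Phi^+,\Psi^\pm$ of \cite[\S3]{BZ2}. A $P_r$-module $\tau$ has the derivatives $\tau^{(i)}=\Psi^-(\Phi^-)^{i-1}\tau$ and the filtration
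\[
\tau_{[i]}=(\Phi^+)^{i-1}(\Phi^-)^{i-1}\tau,\qquad \tau_{[i]}/\tau_{[i+1]}=(\Phi^+)^{i-1}\Psi^+\tau^{(i)}.
\]
These functors are exact. Let $\pr:\tau\to\Phi^-\tau$ be the projection. For a representation $\Pi$ of $G_r$ and a linear form $\xi\ne0$ on $F^r$, we write $\Pi_{[i]}(\xi)$ for the filtration relative to the stabilizer of $\xi$, a conjugate of $P_r$. We call $\Pi$ \emph{generic} if $\Pi^{(r)}\ne0$. We need three facts.

\begin{enumerate}[(D1)]
\item If $\pi$ is irreducible with highest derivative $\pi^{(d)}$, then $\pi^{(d)}$ and $\pi_{[d]}$ are irreducible, and every nonzero submodule of $\pi$ under the mirabolic subgroup contains $\pi_{[d]}$ \cite[6.8, 8.1]{Z}.
\item Let $\s,\tau$ be representations of $G_d,G_{r-d}$. View $\s\times\tau$ as a space of sections, with fibre $\s\otimes\tau$, over the Grassmannian of $d$-planes $Y\subset F^r$. Let $I(\xi)$ consist of the sections which vanish where $\xi|_Y=0$ and take values in $\s_{[d]}(\xi|_Y)\otimes\tau$ elsewhere. Then $I(\xi)^{(i)}$ is $0$ for $i<d$ and $\s^{(d)}\otimes\tau^{(i-d)}$ for $i\ge d$, and
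\[
(\s\times\tau)_{[r]}(\xi)\subset I(\xi)\subset(\s\times\tau)_{[d]}(\xi)
\]
\cite[4.12--4.14]{BZ2}.
\item The \emph{exponent} of an irreducible supercuspidal $\rho$ is the real number $x$ such that $\nu^{-x}\rho$ is unitary. Call a product $\s=\rho_1\times\dots\times\rho_t$ of such representations \emph{increasing} if the exponents weakly increase. If $\s$ is an increasing product on $G_d$, then $\dim\s^{(d)}=1$ and every nonzero quotient of $\s$ is generic. This is the dual form of \cite[4.11]{BZ2}. In particular, each irreducible generic representation is a quotient of an increasing product.
\end{enumerate}

\subsection{The Bernstein center}
Let $\Zf_r$ be the Bernstein center of $G_r$, the ring of regular functions on the variety of cuspidal supports \cite{B1}. For an irreducible representation $\tau$ of $G_b$ and $z\in\Zf_{a+b}$, define $z_\tau\in\Zf_a$ by $z_\tau(x)=z(x+\supp\tau)$. Then $z$ acts on $\s\times\tau$ and on $\tau\times\s$ through the action of $z_\tau$ on $\s$. The map $z\mapsto z_\tau$ is surjective. Indeed, the components of the variety are products of symmetric powers of $\C^\times$, and adding a fixed divisor is a closed embedding.

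The Gelfand--Graev representation $\Gc=\cI_{N_a}^{G_a}\psi$ is projective \cite[Appendix]{ChS}, and its endomorphism ring is $\Zf_a$ \cite{BH}. For $\Kc$ of finite length, duality gives $\dim\Hom(\Gc,\Kc)=\dim\Kc^{(a)}$.

\begin{lem}\label{lem:jac}
Let $\s$ be an increasing product on $G_d$, $d=a+b$ with $a>0$, and let $\Kc\otimes\tau$ be a nonzero quotient of $r_{a,b}(\s)$ with $\tau$ irreducible. Then every nonzero quotient of $\Kc$ is generic. If $\xi$ has nonzero restriction $\xi'$ to $F^a$, then $\s_{[d]}(\xi)$ maps onto $\Kc_{[a]}(\xi')\otimes\tau$.
\end{lem}
\begin{proof}
A nonzero quotient $\Kc'$ of $\Kc$ gives a nonzero map $\s\to\Kc'\times\tau$. Its image is generic by (D3), so $\Kc'$ and $\tau$ are generic.

The ring $\Zf_d$ acts by scalars on the image of $\s$ in $\Kc\times\tau$. Evaluating at the identity and using the surjectivity of $z\mapsto z_\tau$, we see that $\Zf_a$ acts on $\Kc$ by scalars. So, up to isomorphism, $\Kc$ has only one generic constituent $\s_0$. By (D3),
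\[
\Hom(\Kc,\s_0)\hookrightarrow\Hom(\s,\s_0\times\tau)\hookrightarrow\Hom(\s^{(d)},(\s_0\times\tau)^{(d)})=\C .
\]
Hence the cosocle of $\Kc$ is $\s_0$, and $\Gc\to\s_0$ lifts to a surjection $\Gc\to\Kc$. By projectivity, every map $\Gc\to\Kc$ is this one composed with an element of $\Zf_a$. Therefore $\dim\Kc^{(a)}=1$.

Now $\s_{[d]}(\xi)$ maps onto a nonzero submodule of $I(\xi)\subset\Kc\times\tau$. The stabilizer of $\xi$ is transitive on the planes on which $\xi$ is nonzero. So evaluation at $F^a$ gives a nonzero submodule of $\Kc_{[a]}(\xi')\otimes\tau$, and the latter is irreducible.
\end{proof}

\subsection{Newforms}
For $l\in\Z_{\ge0}^r$, let $K_r(l)$ be the group of matrices in $K_r$ whose $i$-th row is congruent to that of $1_r$ modulo $\p^{l_i}$ for each $i$. Let $\pi$ be an irreducible representation of $G_r$, with $c_i$ as in sec.~\ref{sec:main}. By \cite[Theorem 1.1]{AKY}, $c_1\ge\dots\ge c_k\ge0$ and the following hold.
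\begin{enumerate}[(N1)]
\item If the nonzero $l_i$ are the nonzero $c_i$ in some order, then $\dim\pi^{K_r(l)}=1$.
\item If $\sum l_i<c(\pi)$, then $\pi^{K_r(l)}=0$.
\end{enumerate}

\section{Pre-Shalika model}\label{sec:PS}
\subsection{Descent}
For even $r$ put $S_r^\circ=S_r\cap P_r$. For odd $r$, let $S^\circ_r\subset P_r$ be generated by $S_{r-1}$ and by the elements of $U_r$ whose off-diagonal column lies in the span of the $e_i$, and extend $\chi_\psi$ trivially on the latter. Adapting the terminology of \cite{O}, we call an $(S_r^\circ,\chi_\psi)$-equivariant linear form on a $P_r$-module a \emph{pre-Shalika functional}. The next lemma is the local unfolding behind the Jacquet--Shalika integral \cite{JS}; compare \cite{M2,O}.

\begin{lem}\label{lem:desc}
Let $\lambda$ be a pre-Shalika functional on a $P_r$-module $\tau$, $r\ge2$. There is a unique pre-Shalika functional $\lambda'$ on $\Phi^-\tau$ with the following property.
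\begin{enumerate}[i)]
\item If $r=2m$, let $u_x=[1,X,1]$, where $X$ has last row $(x,0)$ and its other rows are zero. Then
\[
\lambda(v)=\int_{F^{m-1}}\lambda'(\pr(u_xv))\,dx\qquad(v\in\tau).
\]
\item If $r=2m+1$, let $A_y\in G_m$ have last row $y$. Then
\[
\lambda(v)=\int_{F^m\setminus0}\frac{\lambda'(\pr([A_y,A_y]v))}{\chi(\det A_y)|\det A_y|}\,dy\qquad(v\in\tau_{[2]}).
\]
\end{enumerate}
If $\tau=\tau_{[2]}$, then $\lambda\mapsto\lambda'$ is bijective. Here $\oo$ has volume $1$.
\end{lem}
\begin{proof}
Fourier analysis on $U_r$ identifies $\tau$ with the compactly supported sections of an equivariant $l$-sheaf on the space of rows $\eta\in F^{r-1}$ \cite[\S5]{BZ1}. The fibre at $(0,\dots,0,1)$ is $\nu^{1/2}\Phi^-\tau$, and $\tau_{[2]}$ consists of the sections vanishing at $0$. By equivariance under $S_r^\circ\cap U_r$, the form $\lambda$ factors through the restriction to the set of $\eta=e_m^*+\sum_{i<m}x_if_i^*$ in case i), and of $\eta=\sum y_if_i^*$ in case ii). The nonzero points of this set form one $S_r^\circ$-orbit. The stabilizer of $(0,\dots,0,1)$ is $S_{r-1}^\circ$ modulo $U_r$.

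Frobenius reciprocity \cite[2.29]{BZ1} now gives the assertions, with $\lambda'$ equivariant up to a positive character. This character is trivial, because $[A,A]\in S^\circ_{r-1}$ multiplies $dx$, resp.\ $dy$, by $|\det A|=\nu^{1/2}([A,A])$.
\end{proof}

Iterating, we get functionals $\lambda_i$ on $(\Phi^-)^i\tau$.

\begin{cor}\label{cor:desc}
Let $\lambda$ be a pre-Shalika functional on a $P_n$-module $\tau$. If $\tau_{[d+1]}=0$ and $\lambda$ is nonzero on $\tau_{[d]}$, then $d$ is even and $\lambda_{d-1}$ is a nonzero Shalika functional on $\nu^{1/2}\tau^{(d)}$.
\end{cor}
\begin{proof}
The formulas express $\lambda|_{\tau_{[d]}}$ through $\lambda_{d-1}$, so $\lambda_{d-1}\ne0$. It lives on the $P_{n-d+1}$-module $\Psi^+\tau^{(d)}$, which is killed by $\Phi^-$. By i), $n-d+1$ cannot be even.
\end{proof}

\subsection{Orbits in the Grassmannian}
Let $E$ be the span of the $e_i$. Identify $F^n/E$ with $E$ by $f_i\mapsto e_i$, and for $Z\subset E$ let $Z'$ be its copy in the span of the $f_i$. Each $S$-orbit of $d$-planes contains a plane $Y=Y_1\oplus Y_2'$ with $Y_1,Y_2\subset E$. So there are finitely many orbits.

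\begin{lem}\label{lem:orb}
Let $\s,\tau$ be representations of $G_d,G_{n-d}$, $0<d<n$, and let $\lambda\ne0$ be a Shalika functional on $\s\times\tau$. There are $Y=Y_1\oplus Y_2'$ with $Y_1\subset Y_2$, say $\dim Y_1=j$, and a linear form $\ell\neq0$ on the fibre $\s\otimes\tau$ at $Y$, with the following properties.
\begin{enumerate}[i)]
\item If $\lambda$ vanishes on $I(\xi)$ and $\xi|_Y\neq0$, then $\ell$ vanishes on $\s_{[d]}(\xi|_Y)\otimes\tau$.
\item $\ell$ factors through $r_{2j,d-2j}(\s)\otimes\tau$, the Jacquet module being that of $Y_1\oplus Y_1'\subset Y$. For $G_{2j}$ it is a Shalika functional relevant to some character $\chi'$.
\item If $2j=d$, then $\ell$ is a Shalika functional relevant to $\chi$ in both variables.
\item If $j=0$, then $\ell$ factors through $\s\otimes r_{d,n-2d}(\tau)$. It transforms by $\chi\circ\det$ under the diagonal $G_d$, and by $\chi_\psi$ under $S_{n-2d}$.
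\end{enumerate}
\end{lem}
\begin{proof}
Take $Y$ whose orbit is open in the support of $\lambda$. By Frobenius reciprocity, on sections supported near the orbit, $\lambda$ is the integral over the orbit of a form $\ell\ne0$ on the fibre. The stabilizer of $Y$ in $S$ acts on $\ell$ by $\chi_\psi$ times a positive character. If a section $f$ is cut off to a small neighbourhood of $Y$, then $\lambda$ takes on it a positive multiple of $\ell(f(Y))$. As $I(\xi)$ is stable under cutting off, i) follows.

The elements $[1,X,1]$ with $XE\subset Y_1$ and $[A,A]$ with $(A-1)E\subset Y_1$ preserve $Y$ and act trivially on $F^n/Y$. If $Y_1\not\subset Y_2$, some such $X$ kills $Y_2$ and has $\psi(\tr X)\ne1$. It acts trivially on the fibre, which is impossible. So $Y_1\subset Y_2$. These elements then generate on $Y$ the group of all automorphisms which lie in $S_{2j}$ on $Y_1\oplus Y_1'$ and are trivial on the quotient. This gives ii).

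Let $\delta$ be the modulus of the parabolic subgroup fixing $Y$. If $2j=d$, the tangent space of the Grassmannian is built from four copies of $\Hom(Y_1,E/Y_1)$, and that of the orbit from two. So densities on the orbit transform by $\delta^{1/2}$, and the positive character is trivial. This gives iii).

If $j=0$, the orbit is open, so $\ell$ is $\chi_\psi$-equivariant on $\delta^{-1/2}(\s\otimes\tau)$. The stabilizer is generated by the $[A,A]$ with $AY_2=Y_2$ and the $[1,X,1]$ with $XY_2=0$. Those with $A-1$, resp.\ $X$, in $\Hom(E/Y_2,Y_2)$ are trivial on $Y$ and lie in $\ker\chi_\psi$. They give the whole unipotent radical attached to $Y_2\subset F^n/Y$. If $A$ has diagonal blocks $A_1,A_2$, then $\delta^{-1/2}([A,A])=|\det A_1|^{-(n-2d)/2}|\det A_2|^d$, and the normalization of $r_{d,n-2d}$ cancels this. Hence iv).
\end{proof}

\subsection{Restriction to the mirabolic subgroup}
\begin{thm}\label{thm:K}
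Let $\Pi\subset\In_S^{G_n}\chi_\psi$ be a subrepresentation of finite length with $\Pi^{(d)}\ne0$, $1\le d\le n$. Then $J\mapsto J(1_n)$ is nonzero on $\Pi_{[d]}$.
\end{thm}
\begin{proof}
We use induction on $n$, for all $\chi$ at once. We first show:
\begin{itemize}
\item[$(*)$] if $\s$ is an increasing product on $G_d$, $0<d<n$, and $\tau$ is a representation of $G_{n-d}$, then a Shalika functional $\lambda\neq0$ on $\s\times\tau$ is nonzero on $I(f_m^*)$.
\end{itemize}
Suppose not. By $S$-equivariance, $\lambda$ vanishes on $I(\xi)$ for all $\xi\neq0$ with $\xi|_E=0$. Apply Lemma \ref{lem:orb} and fix a suitable vector of $\tau$. We get a form $\ell\ne0$ on $\s$ which satisfies ii) of that lemma and kills $\s_{[d]}(\xi)$ for every form $\xi\neq0$ on $Y$ with $\xi|_{Y_1}=0$. If $j=0$, the span of these spaces is a subrepresentation with non-generic quotient. It is $\s$ by (D3), a contradiction.

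Let $j>0$. Divide the $(S_{2j},\chi'_\psi)$-coinvariants of $r_{2j,d-2j}(\s)$ by the images of these spaces. The result is a nonzero $G_{d-2j}$-module. Like $r_{2j,d-2j}(\s)$, it has a finite filtration with semisimple pieces, so it has an irreducible quotient $\tau'$. Let $\Kc\otimes\tau'$ be the largest $\tau'$-isotypic quotient of $r_{2j,d-2j}(\s)$. The map onto $\tau'$ is $\ell'\otimes1$, where $\ell'\ne0$ is a Shalika functional on $\Kc$ relevant to $\chi'$. By Lemma \ref{lem:jac}, $\ell'$ vanishes on $\Kc_{[2j]}$, while the image of $\Kc$ in $\In_{S_{2j}}^{G_{2j}}\chi'_\psi$ is generic. As $2j<n$, this contradicts the induction hypothesis. So $(*)$ holds.

Now consider $\Pi$. Since $\Pi^{(d)}\ne0$, its Jacquet module for the \emph{opposite} parabolic subgroup of type $(d,n-d)$ has a constituent $\s_0\otimes\tau_0$ with $\s_0$ generic. Write $\s_0$ as a quotient of an increasing product $\s=\rho_1\times\dots\times\rho_t$, and $\tau_0$ as a quotient of a product $\tau$ of supercuspidals. By second adjointness, the tensor product of all these supercuspidals is a subquotient of an opposite Jacquet module of $\Pi$. It is then a submodule \cite[2.4]{BZ2}. So there is a nonzero map $\s\times\tau\to\Pi$, and evaluation at $1_n$ pulls back to a Shalika functional $\lambda\ne0$. For $d<n$ we conclude by $(*)$ and (D2).

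Let $d=n$. If $t=1$, then $\s=\s_{[n]}$ and we are done. Otherwise, twist so that $\chi$ is unitary, and apply $(*)$ to $(\rho_1\times\dots\times\rho_{t-1})\times\rho_t$. If $\lambda$ vanished on $\s_{[n]}$, it would be a nonzero form on $I(f_m^*)/\s_{[n]}$, whose only nonzero derivative is $\rho_t$. By Corollary \ref{cor:desc}, $\nu^{1/2}\rho_t$ would have a Shalika model relevant to $\chi$, so $\rho_t$ would have exponent $-1/2$. But $\rho_t$ has the largest exponent, and the central character $\chi^m$ of $\s$ is unitary. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kir}]
The Shalika forms vanishing on $P_n$ form a $P_n$-submodule. It does not contain $\pi_{[d]}$, so it is zero by (D1). The rest is Corollary \ref{cor:desc}.
\end{proof}

\subsection{Central elements}
For $i\in\Z$ and a cuspidal support $x$, let $z_i^+(x)$ be the sum of $\omega(\Vp)^i$ over the unramified characters $\omega$ of $G_1$ in $x$. Define $z_i\in\Zf_n$ by
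\[
z_i(x)=z_i^+(x)-z_i^+(\chi x^\vee).
\]
It is additive in $x$.

\begin{lem}\label{lem:z}
For every Shalika functional $\lambda$ on any representation of $G_n$, we have $\lambda\circ z_i=0$.
\end{lem}
\begin{proof}
First let $\Pi$ be irreducible with a Shalika model. We show $z_i(\supp\Pi)=0$ by induction on $n$. This is trivial for supercuspidal $\Pi$. Otherwise $\Pi$ is a quotient of $\s\times\tau$ with $\s$ supercuspidal and both factors irreducible. In Lemma \ref{lem:orb}, ii) forces $2j=d$ or $j=0$. In the first case $\s$ and $\tau$ have Shalika models. In the second, $\supp\Pi=\s+\chi\s^\vee+\supp\tau'$ for an irreducible $\tau'$ with a Shalika model. The claim follows in both cases.

In general, we may twist so that $\chi$ is unitary. Then $\cI_S^{G_n}\chi_\psi^{-1}$ embeds in its $L^2$-completion. The direct integral decomposition of the latter is defined pointwise on this subspace \cite{B2}, so the irreducible quotients of $\cI_S^{G_n}\chi_\psi^{-1}$ separate its vectors. Their contragredients have Shalika models. Hence the transpose of $z_i$ kills $\cI_S^{G_n}\chi_\psi^{-1}$, and $z_i$ kills the contragredient $\In_S^{G_n}\chi_\psi$.
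\end{proof}

\section{Whittaker model and Hecke operators}\label{sec:W}
From now on $\pi$ and $\lambda$ are as in Theorem \ref{thm:main}. Put $d=2m_1$, $n'=n-d$ and $\s=\pi^-$. Let $\lambda^-=\lambda_{d-1}$ be the Shalika functional of $\s$, let $v'$ be its newform, and put $J^-(h)=\lambda^-(\s(h)v')$. If $n'=0$, then $J^-$ is a nonzero constant. In our ordering,
\[
\Gamma(\s)=K_{n'}(l'),\qquad \Gamma(\pi)=K_n(l',0,\dots,0,c_1)
\]
for some $l'$. We call an index $i$ \emph{ramified} if $l'_i>0$, and put $\Gamma_r=K_r(l',0,\dots,0)$ for $r\ge n'$.

For $j\ge0$ and $r=n'+j$, let $\Wc_j=(\hat\Phi^+)^j\Psi^+(\nu^{-1/2}\s)$. This is the space of smooth functions $W:P_{r+1}\to\s$ with
\[
W\left(\blk{h}{*}{u}p\right)=|\det h|^{j/2}\psi(u)\s(h)W(p),\qquad h\in G_{n'},\ u\in N_{j+1}.
\]
Such a function is determined by its restriction to $G_r$. For $j>0$, the variable $\eta$ in the proof of Lemma \ref{lem:desc} is the last row of $g\in G_r$. Also $\Phi^-\Wc_j=\Wc_{j-1}$, with $\pr W=\nu^{-1/2}W|_{P_r}$. The compactly induced submodule $\Wc_j^c$ is irreducible and lies in every nonzero submodule.

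By (D1), $\pi$ embeds in $\Wc_{d-1}$, and $\pi_{[d]}=\Wc^c_{d-1}$. Iterating Lemma \ref{lem:desc} gives
\begin{equation}\label{eq:JS}
\lambda(W)=\int_{(S_n^\circ\cap G_{n'}N_n)\bs S_n^\circ}\chi_\psi(s)^{-1}\lambda^-(W(s))\,ds\qquad(W\in\Wc_{d-1}^c).
\end{equation}
The integrand is a locally constant density with compact support, and the integral is the positive invariant functional on such densities.

\begin{lem}\label{lem:supp}
Let $W\in\Wc_j$ be fixed by $\Gamma_r$. Then $W|_{G_r}$ is supported on $Q_r\Gamma_r$, where $Q_r$ is the standard parabolic subgroup of type $(n',j)$. There are scalars $W_\mu$, $\mu\in\Z^j$, vanishing unless $\mu_1\ge\dots\ge\mu_j$, such that
\[
W(t)=\delta_r^{1/2}(t)\,W_\mu\, v',\qquad t=\diag(1_{n'},\Vp^\mu).
\]
\end{lem}
\begin{proof}
The group $\Gamma_r$ is the stabilizer in $K_r$ of the projection $\varphi:\oo^r\to\bigoplus\oo/\p^{l_i'}$. Suppose $W(g)\ne0$, and put $L=g^{-1}F^{n'}\cap\oo^r$. An automorphism of $L$ preserving $\varphi|_L$ extends, by the identity on a complement, to some $k\in\Gamma_r$. Then $gkg^{-1}=\blk{h}{*}{1}$, so $\s(h)$ fixes $W(g)$. These $h$ form a conjugate of a group $K_{n'}(l)$, where $\sum l_i$ is the length of $\varphi(L)$. By (N2), $\varphi|_L$ is onto.

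So the ramified coordinates are independent on $L/\p L$. Hence there is $k\in K_r$ whose ramified rows are those of $1_r$ and whose last $j$ rows annihilate $L$. Then $k\in\Gamma_r$ and $g\in Q_rk$. Finally, $W(t)$ is fixed by $\Gamma(\s)$, so (N1) applies. The condition on $\mu$ comes from the invariance under $N_j(\oo)$.
\end{proof}

Thus $W$ is determined by the formal series $\widehat W=\sum_\mu W_\mu s_\mu(x_1,\dots,x_j)$, and $(\pr W)_\mu=W_{(\mu,0)}$. As a $G_r$-module, $\Wc_j$ lies in $\s\times\In_{N_j}^{G_j}\psi$. The value of $W$ at the identity in this induced representation is $v'\otimes w$, where $w$ is $K_j$-invariant and
\begin{equation}\label{eq:w}
W(\diag(1_{n'},g))=|\det g|^{-n'/2}w(g)v',\qquad w(\Vp^\mu)=\delta_j^{1/2}(\Vp^\mu)W_\mu .
\end{equation}
Regard $w$ as the linear form $s_\mu\mapsto W_\mu$. By Shintani's formula \cite{Sh}, a spherical Hecke operator acts on $w$ by the transpose of multiplication by its Satake transform. Hence
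\begin{equation}\label{eq:cent}
\widehat{zW}=z(\supp\s+x^{-1})\,\widehat W\qquad(z\in\Zf_r),
\end{equation}
where $x^{-1}$ stands for the unramified characters sending $\Vp$ to $x_1^{-1},\dots,x_j^{-1}$.

For a submodule $\tau\subset\Wc_j$, let $\tau^+$ be the space of $\Gamma_r$-fixed $W\in\tau$ such that $W_\mu=0$ unless $\mu$ is a partition. These $W$ are supported on integral $\eta$, so they are fixed by $\Gamma_rU_{r+1}(\oo)$. The newform $W^{new}$ of $\pi$ lies in $\pi^+$.

Let $\Mc(\pi)$ be the set of integral matrices in $G_n$ satisfying the congruences which define $\Gamma(\pi)$. For generic $\pi$, the next lemma is in \cite{KY,H}, and the proposition after it is in \cite{M1,Mi}. The functional equation is used in a similar way in \cite{AKY}.

\begin{lem}\label{lem:GJ}
For $v\in\pi^{\Gamma(\pi)}$,
\[
\sum_{g\in\Mc(\pi)/\Gamma(\pi)}|\det g|^{s+(n-1)/2}\pi(g)v=L(s,\pi)v.
\]
\end{lem}
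\begin{proof}
By (N1), the sum is $Z(s)v$ with $Z(s)\in1+q^{-s}\C[[q^{-s}]]$. Write $\Gamma(\pi)=K_n(l)$. Then $Z(s)$ is a Godement--Jacquet integral for the characteristic function of $1_n+\Vp^lM_n(\oo)$. By \cite{GJ}, $Z(s)/L(s,\pi)$ is a polynomial in $q^{-s}$ with constant term $1$. The Fourier transform of this function is supported on $M_n(\oo)\Vp^{-l}$, where $\val\det\ge-c(\pi)$. So the dual integral at $1-s$, divided by $L(1-s,\pi^\vee)$, lies in $q^{-c(\pi)s}\C[q^s]$. The $\ep$-factor is a constant times $q^{-c(\pi)s}$. The functional equation therefore puts $Z(s)/L(s,\pi)$ in $\C[q^s]$, and it equals $1$.
\end{proof}

\begin{prop}\label{prop:new}
Let $\pi$ be ramified. Then $L(s,\s)/L(s+\frac12,\pi)=P(q^{-s})$ for a polynomial $P$ of degree at most $d-1$. After scaling,
\[
\widehat{W^{new}}=\prod_{i=1}^{d-1}P(x_i)^{-1}.
\]
\end{prop}
\begin{proof}
Evaluate the identity of Lemma \ref{lem:GJ} at $\diag(1_{n'},\Vp^\mu,1)$, with $\mu$ a partition. Since $c_1>0$, every coset meets $P_n$. By Lemma \ref{lem:supp}, only the cosets represented by
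\[
\begin{bmatrix}h&*&*\\&g&y\\&&1\end{bmatrix},\qquad h\in\Mc(\s)/\Gamma(\s),\quad g\in(G_{d-1}\cap M_{d-1}(\oo))/K_{d-1},
\]
contribute. For given $h$ and $g$, there are $|\det h|^{-d}$ choices of the entries $*$ and $|\det g|^{-1}$ choices of $y$, all giving the same value. By Lemma \ref{lem:GJ} for $\s$, the sum over $h$ gives $L(s-\frac12,\s)$. With $w$ as in \eqref{eq:w}, we obtain
\[
L(s,\pi)\,w(\Vp^\mu)=L(s-\tfrac12,\s)\sum_g|\det g|^{s-\frac12+\frac{d-2}2}w(\Vp^\mu g).
\]
The last operator has Satake transform $\sum_i h_i(x)q^{-i(s-1/2)}$, where the $h_i$ are the complete symmetric polynomials. So the nonzero linear form $s_\mu\mapsto W^{new}_\mu$ on symmetric polynomials in $d-1$ variables is an eigenvector of multiplication by each $h_i$. It is therefore a multiple of evaluation at a point $b\in\C^{d-1}$, and the eigenvalues give $P(x)=\prod(1-b_ix)$. Now apply Cauchy's identity.
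\end{proof}

\section{Unramified characters}\label{sec:unr}
We prove $J^{new}(1_n)\ne0$ for $e=0$. After an unramified twist, we may assume $\chi=1$.

If $\pi$ is unramified, the usual triangularity argument applies. The function $J^{new}$ is determined by its values at $[\Vp^f,1]$, where $f$ runs over partitions. Evaluate at $1_n$ the Hecke operator of $K_n[\Vp^f,1]K_n$, using integral representatives $[a,x,h]$. The terms with $h\in K_m$ give a positive multiple of $J^{new}([\Vp^f,1])$. The other terms involve only partitions of smaller size. So $J^{new}(1_n)=0$ would force $J^{new}=0$.

Now let $\pi$ be ramified. By induction on $n$ we have $\lambda^-(v')\ne0$. For even $j\le d-2$, the form $\lambda_{d-1-j}$ is a Shalika functional on the $G_{n'+j}$-module $(\Phi^-)^{d-1-j}\pi\subset\Wc_j$. On $\Gamma_{n'+j}$-fixed vectors, write it as $W\mapsto\ell_j(\widehat W)$. By Proposition \ref{prop:new} and \eqref{eq:cent}, $\ell_j$ is defined on all products of $\prod_{i\le j}P(x_i)^{-1}$ with symmetric Laurent polynomials. We identify the space of these with $\bigwedge^j\Rc$, where $\Rc=P^{-1}\C[x^{\pm1}]\subset\C((x))$, by
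\[
u_1\wedge\dots\wedge u_j=\det(u_a(x_b))/\det(x_b^{a-1}).
\]
Let $E_i$ be the elementary symmetric polynomials in $x_1,\dots,x_j$.

\begin{lem}\label{lem:rel}
\begin{enumerate}[i)]
\item For $f\in\bigwedge^j\Rc$, we have $\ell_j(E_if)=\ell_j(E_{j-i}f)$. In particular, $\ell_j(E_jf)=\ell_j(f)$.
\item $J^{new}(1_n)=\ell_{d-2}(\prod_i P(x_i)^{-1})$.
\item For $j\ge2$ there is $\kappa_j>0$ such that $\ell_j(1\wedge g)=\kappa_j\ell_{j-2}(\partial g)$ for all $g\in\bigwedge^{j-1}(\Rc\cap x\C[[x]])$. Here $\partial$ is the contraction with the linear form ``coefficient of $x$''.
\end{enumerate}
\end{lem}
\begin{proof}
i) By Lemma \ref{lem:z} and \eqref{eq:cent}, $\ell_j$ kills the multiples of $\sum_b(x_b^i-x_b^{-i})$. The power sums with $i\in\Z$ generate the symmetric Laurent polynomials. So $\ell_j$ kills the multiples of $E_i(x)-E_i(x^{-1})$, and $E_i(x^{-1})=E_{j-i}/E_j$. The scalar matrix $\Vp$ lies in the Shalika subgroup, and it multiplies $\widehat W$ by $E_j^{-1}$ because $\s$ has trivial central character. This gives i).

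ii) Apply Lemma \ref{lem:desc} i) to a vector $W$ in some $\tau^+$. The integrand vanishes unless $x$ is integral, and then $u_x$ fixes $W$. So $\lambda(W)=\lambda'(\pr W)$. For $W^{new}$ this is ii).

iii) Put $r=n'+j$. The vector $W$ corresponding to $1\wedge g$ has $W_\mu=0$ unless $\mu_j=0$, so $W|_{G_r}$ is supported on $P_r\Gamma_r$. Thus Lemma \ref{lem:desc} ii) applies. Its integrand vanishes unless $y$ is integral and independent modulo $\p$ of the ramified coordinate rows. For such $y$ we can take $[A_y,A_y]\in\Gamma_r$. So the integral is $\kappa_j\lambda'(\pr W)$, where $\kappa_j$ is the volume of the set of these $y$. By the proof of ii), this equals $\kappa_j\ell_{j-2}(\widehat{\pr^2W})$. Since $s_\mu=x^{\mu_j}\wedge x^{\mu_{j-1}+1}\wedge\dots\wedge x^{\mu_1+j-1}$, we have $\partial g=(x_1\cdots x_{j-2})^2\,\widehat{\pr^2W}$. Now use i).
\end{proof}

For $u\in\Rc$ put
\[
D_j(u)=\ell_j\Big(\prod_b u(x_b)\Big)=\ell_j(u\wedge xu\wedge\dots\wedge x^{j-1}u).
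\]
By i), $D_j(xu)=D_j(u)$. By iii), $D_j(1)$ is a positive multiple of $\lambda^-(v')$, so it is nonzero. By ii), the next lemma with $j=d-2$ and $A=P$ finishes the proof.

\begin{lem}
Let $A$ be a divisor of $P$ with $A(0)=1$ and $\deg A\le j+1$. Then $D_j(1/A)\ne0$.
\end{lem}
\begin{proof}
We may assume $j\ge2$. Let $a$ be the coefficient of $x^{j+1}$ in $A$. For $t\in\C$, put $u=(x-t)/A$ and $\phi_i(t)=D_i(u)$ for $i=j,j-2$. By Lemma \ref{lem:rel} i),
\begin{equation}\label{eq:pal}
\phi_i(t)=t^i\phi_i(1/t)=D_i((1-tx)/A).
\end{equation}
The polynomial $(x-t+tA(x))/x$ takes the value $A(t)$ at $x=t$. So it equals $A(t)+(x-t)H(x)$, where $H(x)=ta\,x^{j-1}+(\text{lower terms})$. This means
\[
u=-t+A(t)\frac xA+xHu .
\]
Substitute this for the first factor of $u\wedge xu\wedge\dots\wedge x^{j-1}u$, and apply $\ell_j$. As $u(0)=-t$, the first term gives $\kappa_jt^2\phi_{j-2}(t)$ by Lemma \ref{lem:rel} iii). The second gives $A(t)D_j(x/A)$, by a triangular change of basis. In the third only $ta\,x^ju$ survives, and it gives $-ta\,D_j(xu)$ because $j$ is even. Hence
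\[
(1+at)\phi_j(t)=\kappa_jt^2\phi_{j-2}(t)+A(t)D_j(1/A).
\]

Suppose $D_j(1/A)=0$. Replace $t$ by $1/t$ and multiply by $t^{j+2}$. By \eqref{eq:pal}, we get $(t^2+at)\phi_j(t)=\kappa_jt^2\phi_{j-2}(t)$. Subtracting gives $(1-t^2)\phi_j(t)=0$, so the polynomial $\phi_j$ is zero. By \eqref{eq:pal} again, $D_j(1/A')=0$ whenever $A=(1-tx)A'$. Repeating this we reach $D_j(1)=0$, a contradiction.
\end{proof}

\section{Ramified characters}\label{sec:ram}
Let $e>0$. Then $z_0$ does not vanish on any unramified representation of $G_r$, $r>0$. By Lemma \ref{lem:z}, $\pi_0,\dots,\pi_{k-1}$ are ramified, so all $c_i$ are positive.

\subsection{Truncation}
\begin{lem}\label{lem:fin}
Let $\Lambda$ be a pre-Shalika functional on a submodule $\tau\subset\Wc_j$, and let $p\in P_{r+1}$, $r=n'+j$. Then the form $W\mapsto\Lambda(pW)$ on $\tau^+$ is a finite linear combination of the forms $W\mapsto W_\mu$.
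\end{lem}
\begin{proof}
We use induction on $j$, the case $j=0$ being trivial. By Lemma \ref{lem:supp}, $\pr(pW)=0$ for all $W\in\tau^+$ unless $p\in P_rU_{r+1}(\Vp^a1_r)\Gamma_r$ for some $a\ge0$. The vector $\pr((\Vp^a1_r)W)$ lies in $(\Phi^-\tau)^+$, and its coefficients are fixed multiples of the $W_{(\mu_1+a,\dots,\mu_{j-1}+a,a)}$. By induction, the assertion holds for all the forms $W\mapsto\Lambda'(\pr(pW))$. It remains to write $\Lambda(pW)$ as a finite combination of these, independently of $W$. Note that the vectors $pW$ are fixed by a common open subgroup.

For odd $j$, this follows at once from Lemma \ref{lem:desc} i). For even $j$, write $p=gu$ with $g\in G_r$, $u\in U_{r+1}$. Let $\mathbf e$ be the average over a $K_r$-stable lattice in $U_{r+1}$ containing $u$. The vector $\mathbf euW=\mathbf eW$ is fixed by $\Gamma_r$, so $z_0$ acts on it by the scalar $j\ne0$, by \eqref{eq:cent}. Lemma \ref{lem:z} gives $\Lambda(g\mathbf euW)=0$. The remaining vector $g(1-\mathbf e)uW$ is $pW$ cut off to a fixed compact set of rows $\eta\ne0$, and Lemma \ref{lem:desc} ii) applies to it.
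\end{proof}

\subsection{The generic case}
In this subsection $n'=0$, so $\Wc^c_{n-1}=\cI_{N_n}^{P_n}\psi$. The integral \eqref{eq:JS} defines a nonzero pre-Shalika functional $\Lambda$ on this space, independently of any $\pi$. For $P_n(\oo)$-fixed $W$ in it, put $J_W(p)=\Lambda(pW)$. By Lemma \ref{lem:fin}, each $J_W(p)$ involves only finitely many $W_\mu$. So $W\mapsto J_W$ extends to all $P_n(\oo)$-fixed $W\in\Wc_{n-1}$, and it still commutes with the Hecke algebra of $(P_n,P_n(\oo))$.

\begin{prop}\label{prop:gen}
Each $J_W$ is supported on the double cosets $S_n^\circ t_\mu P_n(\oo)$ with $\mu$ a partition. There is a constant $\kappa\neq0$ such that $J_W(t_\mu)=\kappa W(\Vp^\mu)$ for all $W$ and all such $\mu$.
\end{prop}
\begin{proof}
\emph{Support.} Put $J=J_W$. Each double coset contains some $[a,h]$ with $h\in P_m$. It is determined by the isomorphism class of the triple
\[
L=\oo^ma^{-1},\qquad L_0=\oo^mh^{-1},\qquad \xi=(0,\dots,0,1),
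\]
in which $\xi$ is primitive in $L_0$. Suppose $J([a,h])\neq0$. Invariance under $[1,M_m(\oo),1]$ gives $L_0\subset L$. Equivariance under the elements $[A,A]$ shows that $\chi\circ\det$ is trivial on the automorphisms of the triple.

Choose a basis with $L_0=\bigoplus\p^{-\alpha_i}\ep_i$ and $L=\bigoplus\p^{-\beta_i}\ep_i$. No coordinate of $\xi$ is zero, as otherwise we could scale some $\ep_i$ by any unit. So we may assume $\xi=\sum\ep_i$. For $i\ne j$, consider the map $\ep_i\mapsto(1+t)\ep_i$, $\ep_j\mapsto\ep_j-t\ep_i$, fixing the other basis vectors. It is an automorphism of the triple if $1+t$ is a unit and $\val t\ge\max(\alpha_j-\alpha_i,\beta_j-\beta_i)$. Hence
\begin{equation}\label{eq:gap}
\max(\alpha_j-\alpha_i,\ \beta_j-\beta_i)\ge e\qquad(i\ne j).
\end{equation}
After reordering, $\alpha_i-\alpha_{i+1}\ge e$ and $\beta_{i+1}-\beta_i\ge e$. Also $\alpha_m=0$ and $\beta_1\ge\alpha_1$. These conditions say that \eqref{eq:ab} holds with $\mu$ a partition. The triple of $t_\mu$ has this form, the $\ep_i$ being the rows of $\gamma^{-1}$. This proves the first assertion.

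\emph{Recursion.} For $1\le i<n$, let $T_i$ be the Hecke operator of the set $P_n\cap K_n\diag(\Vp1_i,1_{n-i})K_n$. For any ordering of the basis ending with $f_m$, its cosets have representatives $u\Vp^\epsilon$. Here $\epsilon\in\{0,1\}^{n-1}\times\{0\}$ has sum $i$, and $u$ runs over $q^{n(\epsilon)}$ integral upper unipotent matrices, where $n(\epsilon)=\#\{b<b':\epsilon_b>\epsilon_{b'}\}$. For a partition $\mu$ we have $T_iW(\Vp^\mu)=\sum_\epsilon q^{n(\epsilon)}W(\Vp^{\mu+\epsilon})$. We claim that likewise
\begin{equation}\label{eq:pieri}
T_iJ(t_\mu)=\sum_\epsilon q^{n(\epsilon)}J(t_{\mu+\epsilon}).
\end{equation}
In both sums a term vanishes unless $\mu+\epsilon$ is a partition. For $J$ this holds because otherwise \eqref{eq:gap} or $L_0\subset L$ fails.

Use the ordering $e_m,\dots,e_1,f_1,\dots,f_m$. Write $t_\mu=[a,h]$ and $u\Vp^\epsilon=[a',x,h']$, and let $\alpha',\beta'$ belong to $\mu+\epsilon$. Then
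\[
J(t_\mu u\Vp^\epsilon)=\psi(\tr(xh'^{-1}h^{-1}a))\,J([aa',hh']).
\]
We have $aa'=\gamma u_1\Vp^{\beta'}$ and $hh'=u_2\Vp^{\alpha'}$, with $u_1$ lower unipotent, $u_2$ upper unipotent, and both congruent to $1$ modulo $\p^e$. Gauss elimination gives $u_2^{-1}\gamma u_1=A\gamma B$, with $A\in K_{m-1}$ lower triangular, $B\in K_m$ upper triangular, and both congruent to $1$ modulo $\p^e$. Since $\alpha'$ weakly decreases and $\beta'$ weakly increases, $\Vp^{-\alpha'}A\Vp^{\alpha'}$ and $\Vp^{-\beta'}B\Vp^{\beta'}$ lie in $K_m$. So $J([aa',hh'])=J(t_{\mu+\epsilon})$.

It remains to see that the trace is integral when $\mu+\epsilon$ is a partition. If $\alpha_1'\le\beta_1$, then $h'^{-1}h^{-1}a$ is integral. Otherwise $\beta_1'>\alpha_1$, so $h^{-1}aa'$ has entries in $\p$, while $a'^{-1}xh'^{-1}$ has entries in $\p^{-1}$. This proves \eqref{eq:pieri}.

\emph{The constant.} For $b\in\C^{n-1}$, let $W^b$ have the coefficients $s_\mu(b)$. By Pieri's rule it is a joint eigenvector of the $T_i$, and a solution of the resulting recursion is determined by its value at $\mu=0$ \cite{Sh}. By \eqref{eq:pieri}, $J_{W^b}(t_\mu)=\kappa(b)W^b(\Vp^\mu)$, where $\kappa(b)=J_{W^b}(t_0)$ is a polynomial in $b$.

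If $\kappa(b)=0$, then $J_{W^b}=0$. The module generated by $W^b$ contains $\Wc_{n-1}^c$, so some Hecke operator sends $W^b$ to $W^0\in\Wc^c_{n-1}$. Then $J_{W^0}=0$, which is impossible since $\Wc_{n-1}^c$ is irreducible and $\Lambda\ne0$. So $\kappa$ has no zero, and it is constant. The formula for all $W$ follows from the linear independence of the Schur polynomials.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
By \eqref{eq:JS} and Lemma \ref{lem:fin} for $\tau=\pi$, we have $J^{new}|_{P_n}=J_{W^{new}}$. By Proposition \ref{prop:new}, $W^{new}_\mu=s_\mu(q^{-1/2}\theta)$. Apply Proposition \ref{prop:gen}.
\end{proof}

For $g\in[a,x,h]K_n$ put $\iota(g)=\val\det(h^{-1}a)$. This function is left $S$-invariant. By \eqref{eq:ab}, for a partition $\mu$,
\begin{equation}\label{eq:min}
\iota(t_\mu)\ge em(m-1),\quad\text{with equality only for }\mu=0.
\end{equation}

\begin{lem}\label{lem:rigid}
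Suppose that $Aa_m=a_mA'$ with $A,A'\in M_m(\oo)$, and that $A$ has last row $(0,\dots,0,1)$. Then $\det A=\det A'\in1+\p^e$.
\end{lem}
\begin{proof}
The matrix $A$ is an endomorphism of the triple of $[a_m,1]$. In the basis $\ep_i$, its off-diagonal entries lie in $\p^e$ by \eqref{eq:gap}. Since it fixes $\sum\ep_i$, its diagonal entries lie in $1+\p^e$.
\end{proof}

\subsection{The general case}
We prove Theorem \ref{thm:main} ii) by induction on $n$. Let $\Delta=\Delta(\pi)\subset P_n$ be the group of matrices whose rows $f_{r_1},\dots,f_{r_k}$ are those of $1_n$. Then $\Delta(\oo)\subset\Gamma(\pi)$, and $\Delta=(S\cap\Delta)[G_m,1]\Delta(\oo)$. So the induction hypothesis for $\s$ reads
\begin{equation}\label{eq:IH}
J^-(g_\s)\neq0,\qquad J^-(h)=0\ \text{ for }h\in\Delta(\s)\text{ with }\iota(h)<\iota(g_\s).
\end{equation}

Fix $g=[a,1]$. By Lemma \ref{lem:fin} and Proposition \ref{prop:new}, $J^{new}(g)=\lambda(gW)$ for a truncation $W\in(\Wc^c_{d-1})^+$ of $W^{new}$ with $W(1)\ne0$. This $W$ is fixed by $\Delta(\oo)$. Let $Q$ be the standard parabolic subgroup of type $(n',d)$. The group $S_n^\circ\cap Q$ is an extension of $S_{n'}\times S_d^\circ$ by a unipotent group. Integrating \eqref{eq:JS} in stages, we get
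\begin{equation}\label{eq:two}
J^{new}(g)=\int_{(S_n^\circ\cap Q)\bs S_n^\circ}\chi_\psi(s)^{-1}f(sg)\,ds,
\end{equation}
where
\[
f(p)=\int_{(S_d\cap N_d)\bs S_d^\circ}\chi_\psi(s)^{-1}|\det s|^c\,\lambda^-\big(W(\diag(1_{n'},s)p)\big)\,ds .
\]
The real number $c$ comes from the modulus characters. Define $W'\in\cI_{N_d}^{P_d}\psi$ by $W'(p)v'=|\det p|^cW(\diag(1_{n'},p))$. Then $W'(1)\ne0$, and
\begin{equation}\label{eq:f}
f\left(\blk{h}{z}{p}k\right)=|\det h|^{\frac{d-1}2}|\det p|^{-c}J^-(h)\,J_{W'}(p),\qquad k\in\Delta(\oo),
\end{equation}
with $J_{W'}$ as in Proposition \ref{prop:gen} for $P_d$.

\emph{Minimality.} Suppose $f(sg)\ne0$. By Lemma \ref{lem:supp}, $sg\in Q\Gamma_{n-1}$, and hence $sg\in Q\Delta(\oo)$. In particular, the last $d$ rows of $s$ are independent of the rows $f_{r_2}^*,\dots,f_{r_k}^*$. So, changing $s$ in its coset, we may assume $s\in\Delta$. Then
\[
sg=\blk{h}{z}{p}k,\qquad h\in\Delta(\s),\quad p\in P_d,\quad k\in\Delta(\oo),
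\]
and the ramified rows of $z$ vanish. Changing $k$, we may assume $h=[h_1,*,h_2]$ and $p=[p_1,*,p_2]$. Let $z'$ be the block of $z$ in the $f$-rows and $e$-columns.

For any matrix, $\iota$ equals $\val\det$ minus twice the least valuation of a maximal minor of the $f$-rows. The $f$-rows of $\blk hzp$ form the matrix
\[
\begin{bmatrix}h_2&*\\&p_2\end{bmatrix}
\begin{bmatrix}0&1&h_2^{-1}z'&0\\0&0&0&1\end{bmatrix}.
\]
Hence $\iota(g)\ge\iota(h)+\iota(p)$, with equality only if $h_2^{-1}z'$ is integral. By \eqref{eq:min}, \eqref{eq:IH} and \eqref{eq:f},
\[
\iota(g)\ge\iota(g_\s)+em_1(m_1-1)=\iota(g_\pi).
\]
This proves the vanishing assertion.

\emph{Nonvanishing.} Let $g=g_\pi$, so $a=\diag(a^-,a_{m_1})$ with $g_\s=[a^-,1]$. The number
\[
C=J^-(g_\s)\,J_{W'}([a_{m_1},1])
\]
is nonzero by \eqref{eq:IH} and Proposition \ref{prop:gen}. At $s=1$ the integrand of \eqref{eq:two} is a positive multiple of $C$. It suffices to show that each of its nonzero values is a positive multiple of $C$. This property does not depend on the representative $s$.

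If $f(sg)\ne0$, all the inequalities above are equalities. So we can remove $z'$ by changing $k$, and $p\in S_d^\circ[a_{m_1},1]P_d(\oo)$. After changing $s$ by an element of $S\cap Q\cap\Delta$, and changing $k$ again, we have
\[
sg=[b,1]\,k,\qquad b=\blk{b^-}{*}{a_{m_1}}.
\]
Then $k$ has the form $[k_1,x,k_2]$, with $k_2a=bk_1$ and $s=[k_2,bx,k_2]$. In particular $b$ is integral, so $\chi_\psi(s)=\chi(\det k_2)$.

Let $A_i$ be the lower right $m_1\times m_1$ block of $k_i$. Then $A_2a_{m_1}=a_{m_1}A_1$. By Lemma \ref{lem:rigid}, $A_1,A_2\in K_{m_1}$ and $\chi(\det A_2)=1$. Let $k_i^-\in K_{m-m_1}$ be the Schur complement of $A_i$ in $k_i$. Taking Schur complements in $k_2a=bk_1$ gives $k_2^-a^-=b^-k_1^-$. The rows $r_2,\dots,r_k$ of $k_2^-$ are those of the identity. Therefore
\[
J^-([b^-,1])=\chi(\det k_2^-)J^-(g_\s)=\chi_\psi(s)J^-(g_\s).
\]
By \eqref{eq:f}, $\chi_\psi(s)^{-1}f(sg)$ is a positive multiple of $C$. This proves Theorem \ref{thm:main} ii).

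\section{Zeta integrals}\label{sec:Z}
Let $e=0$. It remains to evaluate the integral in Theorem \ref{thm:main} i). As in \cite{FJ,O}, we compare it with a Godement--Jacquet integral.

The cosets in $\Mc(\pi)/\Gamma(\pi)$ have integral representatives $[a,x,h]$, where $x$ runs over $M_m(\oo)/aM_m(\oo)$. We have
\[
J^{new}([a,x,h])=\psi(\tr xh^{-1})\,J^{new}([a,h]).
\]
The sum over $x$ is zero unless $h\in K_m$. In that case we may take $h=1_m$, and the sum is $|\det a|^{-m}J^{new}([a,1_m])$. Applying $\lambda$ to Lemma \ref{lem:GJ}, we obtain
\[
L(s,\pi)J^{new}(1_n)=\sum_{a\in(G_m\cap M_m(\oo))/K_m}|\det a|^{s-1/2}J^{new}([a,1_m]).
\]
Since $J^{new}([a,1_m])=0$ for non-integral $a$, the right side is the required integral. This completes the proof of Theorem \ref{thm:main}.

\end{document}
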